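\documentclass[11pt,reqno]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\jy}{\langle y\rangle}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Deg}{Deg}
\DeclareMathOperator{\dv}{div}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Rem}[Thm]{Remark}
\allowdisplaybreaks

\begin{document}

\title[Nirenberg problem for Hamiltonian systems]{Compactness and existence of positive solutions to the Nirenberg problem for critical elliptic systems of Hamiltonian type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the prescribed curvature problem for the critical Lane--Emden system,
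\[
Lu=K_1v^p,\qquad Lv=K_2u^q,\qquad u,v>0\quad\text{on }\Sp^N,
\]
where $N\ge3$, $L$ is the conformal Laplacian, $p<q$ and $\frac1{p+1}+\frac1{q+1}=\frac{N-2}N$. For an open and dense set of positive $C^2$ potentials, we prove that the set of all solutions is compact and we compute its Leray--Schauder degree. This holds when $q>\frac{N-2}2$, hence for all such exponents if $N\le6$. Under a flatness condition it holds for all such exponents in every dimension. No symmetry, smallness or energy bound is assumed.

The degree formula extends the criteria of Bahri--Coron and Y.Y. Li to Hamiltonian systems. For small $p$ it involves a fractional Laplacian of $K_1$ and a nonlinear interaction between bubbles. It also shows that the Kazdan--Warner obstruction can disappear: on $\Sp^3$, with $3\le p\le4$ and $K_1=1$, the system is solvable for every positive $K_2\in C^2$.
\end{abstract}

\maketitle

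\section{Introduction and main results}

The subject of this paper is the solvability, and the compactness of the solution set, of the system
\begin{equation}\label{eq1}
\begin{cases}
Lu=K_1(x)v^p,& x\in\Sp^N,\\
Lv=K_2(x)u^q,& x\in\Sp^N,\\
u,v>0,
\end{cases}
\end{equation}
where $N\ge3$, $L=-\Delta+\frac{N(N-2)}4$, the potentials $K_1,K_2\in C^2(\Sp^N)$ are positive, and
\begin{equation}\label{pq}
\frac1{p+1}+\frac1{q+1}=\frac{N-2}N,\qquad 0<p<q .
\end{equation}
The exponent $p$ may be less than $1$. We put
\[
\alpha=\frac N{q+1},\qquad\beta=\frac N{p+1},\qquad\sigma=p(N-2)-2=(p+1)\alpha,
\]
so that $\alpha<\beta$, $\alpha+\beta=N-2$, $p\beta=\alpha+2$, $q\alpha=\beta+2$ and $0<\sigma<N$.

By a \emph{chart} we mean a conformal diffeomorphism $\pi$ from $\R^N$ onto $\Sp^N$ minus a point. If the round metric pulls back to $\Omega^2dx^2$, then $\hat u=\Omega^{\frac{N-2}2}u\circ\pi$ and $\hat v=\Omega^{\frac{N-2}2}v\circ\pi$ solve
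\begin{equation}\label{flat}
-\Delta\hat u=k_1\hat v^p,\qquad-\Delta\hat v=k_2\hat u^q\qquad\text{in }\R^N,
\end{equation}
with $k_1=\Omega^{\frac{N-\sigma}2}K_1\circ\pi$ and $k_2=\Omega^{\frac{N+2-q(N-2)}2}K_2\circ\pi$. The limit problem is the critical Lane--Emden system
\begin{equation}\label{eqUV}
-\Delta U=V^p,\qquad-\Delta V=U^q\qquad\text{in }\R^N .
\end{equation}
We denote by $(U,V)$ its radial ground state with $U(0)=1$. It was found by Lions \cite{Lions}; see \cite{HV} for its uniqueness and decay, and \cite{FKP} for its non-degeneracy. Guo, Hu, Peng and Yuan \cite{GHPY} recently proved that \eqref{eqUV} has no other positive solution, up to translations and dilations.

\medskip
When $p=q$ and $K_1=K_2$, \eqref{eq1} becomes the Nirenberg problem $Lu=K_1u^{\frac{N+2}{N-2}}$, which is not always solvable, by the identity of Kazdan and Warner \cite{KW}. On $\Sp^3$, Bahri and Coron \cite{BC} gave an existence criterion which counts the critical points of $K_1$ with $\Delta K_1<0$. The corresponding a priori bounds are due to Chang, Gursky and Yang \cite{CGY} and to Schoen and Zhang \cite{SZ}. Y.Y. Li \cite{Li1} treated all dimensions when the critical points are flat of order greater than $N-2$. On $\Sp^4$, several bubbles may coexist, and the criterion involves the least eigenvalue of an interaction matrix \cite{BCCH,Li2}. Chen and Lin \cite{CL2} studied flatness orders greater than $\frac{N-2}2$, and they found blow-up with unbounded energy in high dimensions \cite{CL1}.

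For $p\ne q$, Guo, Liu and Peng \cite{GLP} considered \eqref{flat} as a counterpart of the prescribed curvature problem. Extending the method of Wei and Yan \cite{WY}, they constructed infinitely many solutions for $N\ge5$, a range of $p>\frac{N+1}{N-2}$, and radial potentials with a sphere of local maxima of flatness less than $N-2$. Other bubbling solutions of critical Hamiltonian systems were constructed in \cite{KP,JK,GKPY}. These works rely on a symmetry or on a small parameter. To our knowledge, neither a priori bounds nor a degree formula were known for general $K_1,K_2$. We obtain both.

\medskip
Concentration is governed by the function
\[
K=K_1^{\frac1{p+1}}K_2^{\frac1{q+1}},\qquad \mathcal C=\{a\in\Sp^N:\nabla K(a)=0\}.
\]
Note that $k_1^{1/(p+1)}k_2^{1/(q+1)}=K\circ\pi$ in every chart. A chart is \emph{normal at $a$} if $\pi(0)=a$, $\Omega(0)=1$ and $\nabla k_1(0)=0$. The conformal factors with $\Omega(0)=1$ are $(1+b\cdot x+\frac{1+|b|^2}4|x|^2)^{-1}$, $b\in\R^N$. Since $\sigma\neq N$, every point $a$ has a normal chart $\pi_a$, unique up to $O(N)$, and these charts form a compact family. We assume one of the following two conditions.

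\smallskip
{\bf (K1)} $K$ is a Morse function. In this case we put $m=2$ and, in the chart $\pi_a$,
\[
P_i(x)=\tfrac12D^2\log k_i(0)[x,x],\qquad H_a=D^2\log(K\circ\pi_a)(0).
\]

{\bf (K2)} There is $m\in(2,\sigma)$ such that, in a normal chart $\pi_a$ at each $a\in\mathcal C$,
\[
\nabla\log k_i=\nabla P_i+o(|x|^{m-1}),\qquad P_i(x)=\sum_{l=1}^Nb_{il}|x_l|^m,\qquad b_{1l}b_{2l}>0 .
\]
In this case we put $H_a=\operatorname{diag}(\operatorname{sgn}b_{1l})$.

\smallskip
For $a\in\mathcal C$, let $\ind(a)$ be the number of negative eigenvalues of $H_a$. Our condition on the exponents is
\[
{\bf (P)}\qquad m>\alpha=\frac N{q+1}.
\]
Under (K1) it reads $q>\frac{N-2}2$, which is automatic for $N\le6$ and means $p<\frac4{N-4}$ for $N\ge7$. For all remaining exponents, (K2) and (P) allow any $m$ in the nonempty interval $(\alpha,\sigma)$.

For $t>0$ and small $\mu>0$, let $\omega_t(\mu)=\mu^{\min\{t,\sigma\}}$ if $t\ne\sigma$, and $\omega_\sigma(\mu)=\mu^\sigma\log\frac1\mu$. Set
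\[
\ell=\omega_m,\qquad\iota=\omega_{N-2},\qquad\nu=\min\{m,\sigma\},\qquad\Lambda=\lim_{\mu\to0}\frac{\iota(\mu)}{\ell(\mu)}\in\{0,1,\infty\}.
\]
Here $\ell(\mu)$ is the effect of the potentials on a bubble of width $\mu$, and $\iota(\mu)$ is the interaction of two distant bubbles. Let $\Gamma$ be the fundamental solution of $-\Delta$ in $\R^N$, let $G$ denote the Green function and the inverse of $L$, and put $M=\int U^q$. In the chart $\pi_a$, define
\begin{equation}\label{Q}
Q(a)=\begin{cases}
\displaystyle-\int_{\R^N}\Big(\frac{P_1V^{p+1}}{p+1}+\frac{P_2U^{q+1}}{q+1}\Big),&m<\sigma,\\[3mm]
\displaystyle-\lim_{R\to\infty}\frac1{\log R}\int_{B_R}\frac{P_1V^{p+1}}{p+1},&m=2=\sigma,\\[3mm]
\displaystyle\frac{M^{p+1}}{p+1}\int_{\R^N}\Big(1-\frac{k_1}{k_1(0)}\Big)\Gamma^{p+1},&m=2>\sigma .
\end{cases}
\end{equation}
Let $c_1(a),c_2(a)>0$ solve $c_1=K_1(a)c_2^p$, $c_2=K_2(a)c_1^q$. For a nonempty finite set $S\subset\mathcal C$ and $\tau\in(0,\infty)^S$, put $h_a=Mc_2(a)\tau_a^\alpha G(a,\cdot)$ and
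\begin{equation}\label{E}
E_S(\tau)=\begin{cases}
\displaystyle\frac1{p+1}\int_{\Sp^N}K_1\Big[\Big(\sum_{a\in S}h_a\Big)^{p+1}-\sum_{a\in S}h_a^{p+1}\Big],&\sigma<N-2,\\[4mm]
\displaystyle M'\sum_{a,a'\in S,\ a\ne a'}c_1(a)\tau_a^\beta\,h_{a'}(a),&\sigma\ge N-2,
\end{cases}
\end{equation}
where $M'=\lim_{\mu\to0}\mu^{N-2}\iota(\mu)^{-1}\int_{B_{1/\mu}}V^p$. Finally, with $\infty\cdot0=0$, set
\[
F_S(\tau)=\sum_{a\in S}c_1(a)c_2(a)Q(a)\tau_a^\nu-\Lambda E_S(\tau),\qquad
\rho(S)=\inf\Big\{F_S(\tau):\sum_{a\in S}\tau_a^\nu=1\Big\}.
\]
The number $\rho(S)$ replaces the least eigenvalue in \cite{Li2}. Our non-degeneracy condition is

\smallskip
{\bf (N)} $\rho(S)\neq0$ for every nonempty finite $S\subset\mathcal C$.

\smallskip
For a single point this says $Q(a)\ne0$. The main results are the following.

\begin{Thm}\label{th1}
Assume \eqref{pq}, {\rm(K1)} or {\rm(K2)}, {\rm(P)} and {\rm(N)}. Then there is $C>0$ such that every solution of \eqref{eq1} satisfies
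\[
u,v\ge C^{-1},\qquad\|u\|_{C^2(\Sp^N)}+\|v\|_{C^2(\Sp^N)}\le C .
\]
If $m=2$ and $\Lambda>0$, then $K$ need not be a Morse function, and the same $C$ serves for all potentials in a $C^2$ neighborhood of $(K_1,K_2)$.
\end{Thm}

Solutions of \eqref{eq1} are the nonzero fixed points in $C(\Sp^N)$ of the compact map $T_0$, where
\[
T_s(u)=s+G\big(K_1\,(G(K_2u_+^q))^p\big),\qquad s\ge0.
\]
By Theorem \ref{th1}, $\Deg=\deg(\mathrm{Id}-T_0,\{R^{-1}<\|u\|_\infty<R\},0)$ is independent of large $R$.

\begin{Thm}\label{th2}
Assume \eqref{pq}, {\rm(K1)} or {\rm(K2)}, {\rm(P)} and {\rm(N)}. Then
\begin{equation}\label{deg}
\Deg=-1-\sum_{\emptyset\ne S\subset\mathcal C,\ \rho(S)>0}\ \prod_{a\in S}(-1)^{N+1-\ind(a)} .
\end{equation}
In particular, \eqref{eq1} has a solution if this number is not zero.
\end{Thm}

The next consequence has no analogue for the scalar equation.

\begin{Thm}\label{th3}
Let $N=3$, $3\le p\le4$ and $\frac1{p+1}+\frac1{q+1}=\frac13$. For every positive $K_2\in C^2(\Sp^3)$, the system $Lu=v^p$, $Lv=K_2u^q$ has a positive solution.
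\end{Thm}

\begin{Rem}
We have $\Lambda=\infty$ exactly when $m>N-2$ and $p\ge\frac N{N-2}$. Then only single points count, and
\begin{equation}\label{BC}
\Deg=-1+\sum_{a\in\mathcal C,\ Q(a)>0}(-1)^{N-\ind(a)} .
\end{equation}
This is the form of the criteria in \cite{BC,Li1}. With $N-2<m<\sigma$, it applies to all exponents $p<q$ considered in \cite{GLP}. Under {\rm(K1)}, we have $\Lambda=1$ if $N=3$ and $p<3$, if $N=4$, and if $N\ge5$ and $p<\frac4{N-2}$. So the behavior of the scalar equation on $\Sp^4$ occurs for an open range of $p$ in every dimension. When $\sigma<2$, $Q(a)$ is a positive multiple of $(-\Delta)^{\sigma/2}k_1(0)$. It then depends on the values of $K_1$ on the whole sphere.
\end{Rem}

\begin{Rem}
The pairs satisfying {\rm(K1)} and {\rm(N)} form an open and dense set of positive $C^2$ pairs. Openness follows from continuity. For density, start with a Morse function $K$ and multiply $K_1$ by $\exp(-t\prod_{a\in\mathcal C}|x-a|^2)$ with $t>0$ small. This preserves $\mathcal C$, $\pi_a$ and $c_i(a)$, increases each $Q(a)$ and does not increase $E_S$. Hence every finite $\rho(S)$ increases strictly.
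\end{Rem}

\begin{Rem}
Our solutions give finite energy solutions of \eqref{flat} for potentials with the power behavior at infinity displayed there. Potentials on $\R^N$ with positive limits at infinity are singular on the sphere and are not covered. We make no claim for $m\le\alpha$. At $p=q$, {\rm(P)} would be the condition $m>\frac{N-2}2$ of \cite{CL2}.
\end{Rem}

The proofs use the following known facts. We write $A\approx B$ if $A/B$ is bounded above and below by positive constants, $\jy=(1+|y|^2)^{1/2}$, and $|x-\xi|$ for the chordal distance on $\Sp^N$.

\begin{Lem}[\cite{Lions,HV,FKP}]\label{lemground}
The functions $U,V$ are positive and strictly decreasing in $|y|$, and $U^q$ maximizes $\|\Gamma*g\|_{p+1}/\|g\|_{(q+1)/q}$. As $|y|\to\infty$, we have $V/\Gamma\to M$ and $U\approx\iota(1/|y|)$. If $-\Delta\varphi_1=pV^{p-1}\varphi_2$, $-\Delta\varphi_2=qU^{q-1}\varphi_1$ and $\varphi_1,\varphi_2\to0$ at infinity, then $\varphi_1$ is a linear combination of
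\[
Y_0=-(y\cdot\nabla U+\alpha U),\qquad Y_l=-\partial_lU\quad(1\le l\le N).
\]
\end{Lem}

\begin{Lem}[{\cite[Theorem 1.1]{GHPY}}]\label{lemclass}
Every positive $C^2$ solution of \eqref{eqUV} has the form $(t^\alpha U(t(\cdot-z)),t^\beta V(t(\cdot-z)))$ with $t>0$ and $z\in\R^N$.
\end{Lem}

Let us outline the argument. The scalar theory proves that blow-up points are isolated and simple before it evaluates a Pohozaev identity. For the system, the two components decay at different rates, and we proceed in the opposite order. We cut off the source $K_2u^q$ on the set where $u$ exceeds a multiple of a given bubble. What remains of $u$ is a nonnegative superharmonic function, and this makes the error of the cut-off negligible. The resulting identity holds without any information on the other bubbles. To compute the degree, we use the forcing term $s$ in place of a subcritical exponent, and we count the solutions which blow up as $s\to0$.

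Section 2 contains the Pohozaev identities. Theorem \ref{th1} is proved in Section 3, and Theorems \ref{th2} and \ref{th3} in Section 4. The expansions and two technical lemmas are given in the appendix.

\section{Pohozaev identities for one bubble}

We consider sequences of positive solutions of
\begin{equation}\label{eq2}
u=s+G(K_1v^p),\qquad v=G(e^\psi K_2u^q),
\end{equation}
where $s=s_n\ge0$ is bounded, $\psi=\psi_n\in C^1(\Sp^N)$ and $\|\psi_n\|_\infty\to0$. The factor $e^\psi$ is needed only in Section 4. If $m=2$ and $\Lambda>0$, we drop the Morse condition and allow the potentials to depend on $n$, provided that they converge in $C^2$ to positive limits. Then $\mathcal C$, $Q$ and $F_S$ refer to the limits. We usually omit the index $n$, and we pass to subsequences freely.

Let $\pi_n$ be charts converging to a chart with $\Omega(0)=1$. Let $\xi=\pi_n(0)\to a$ and $\mu\to0$. With $c_1=k_1(0)c_2^p$ and $c_2=k_2(0)c_1^q$, so that $c_i\to c_i(a)$, put
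\begin{equation}\label{rescale}
\tilde u(y)=c_1^{-1}\mu^\alpha\hat u(\mu y),\qquad\tilde v(y)=c_2^{-1}\mu^\beta\hat v(\mu y).
\end{equation}
We call $(\xi,\mu)$ a \emph{bubble} if $(\tilde u,\tilde v)\to(U,V)$ locally uniformly. This does not depend on the choice of the charts with $\pi_n(0)=\xi$. Put
\[
\kappa_i=k_i/k_i(0),\qquad\tilde k_1(y)=\kappa_1(\mu y),\qquad\tilde k_2(y)=\kappa_2(\mu y)e^{\psi(\pi_n(\mu y))}.
\]
Then
\[
\tilde u=\Gamma*(\tilde k_1\tilde v^p+f_s),\qquad\tilde v=\Gamma*(\tilde k_2\tilde u^q),\qquad f_s=\tfrac{N(N-2)}{4c_1}\,s\mu^{\alpha+2}\Omega(\mu y)^{\frac{N+2}2}.
\]

We compare $\tilde u$ with $W=\Gamma*(\tilde k_1V^p)$, a choice similar to the nonlinear projection of \cite{KP}. Fix a continuous function $\phi$ with $0\le\phi(t)\le t^q$, $\phi(t)=t^q$ for $0\le t\le2$, and $\phi(t)=0$ for $t\ge3$. Let $\Phi(t)=\int_0^t\phi$. Define
\[
\bar g=\tilde k_2W^q\phi(\tilde u/W),\qquad\bar v=\Gamma*\bar g,\qquad\bar u=\Gamma*(\tilde k_1\bar v^p),\qquad f=\tilde k_1(\tilde v^p-\bar v^p)+f_s .
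\]
Then $\bar v\le\tilde v$, $f\ge0$ and $\tilde u=\bar u+\Gamma*f$. By Lemma \ref{lemW}, $\bar g\le C\jy^{-N-2}$ and $\bar g\to U^q$ locally uniformly. Hence, uniformly in $\R^N$,
\begin{equation}\label{core}
|\bar v-V|+\jy|\nabla(\bar v-V)|=o(1)V,\qquad\bar u=(1+o(1))W .
\end{equation}
Let $Z=-(y\cdot\nabla V+\beta V)$, so that $|Z|\le CV$ and $Z/V\to\alpha$ at infinity. The interaction of the bubble with the rest of the solution is measured by
\[
I=\int_{\R^N}fV,\qquad J=\int_{\R^N}fZ .
\]
Let $X$ be either a constant unit vector $e$ or the field $y$, and set
\[
\mathcal P(X)=\sum_{i=1}^2\int_{\R^N}(X\cdot\nabla\log\tilde k_i)\,w_i,\qquad
w_1=\frac{\tilde k_1\bar v^{p+1}}{p+1},\qquad w_2=\tilde k_2W^{q+1}\Phi(\tilde u/W).
\]

\begin{Lem}\label{lemkey}
For every bubble, with $\mathcal E=\{\tilde u\ge2W\}$, we have
\begin{equation}\label{cut}
\int_{\mathcal E}\tilde k_2W^{q+1}=o(I).
\end{equation}
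Moreover, there are $c,C>0$ depending only on $N,p$ such that, for large $n$,
\begin{equation}\label{key}
\mathcal P(e)=o(I),\qquad\mathcal P(y)=-J+o(I),\qquad cI\le J\le CI .
\end{equation}
\end{Lem}

A related rigidity statement, for entire solutions with constant coefficients, is the isolation theorem in \cite[Section 2]{GHPY}.

\begin{proof}
{\bf Step 1.} There are $R_n\to\infty$ with $\mathcal E\cap B_{R_n}=\emptyset$. By \eqref{core}, $\Gamma*f\ge W/2$ on $\mathcal E$. By Newton's formula, the mean of $\Gamma*f$ over $\partial B_r$, $r\ge1$, equals $\int\min\{\Gamma(r),\Gamma(y)\}f(y)\,dy\le CI$. Therefore
\[
\int_{\mathcal E}\tilde k_2W^{q+1}\le C\int_{|y|\ge R_n}\jy^{-N-2}\,(\Gamma*f)\le CR_n^{-2}I .
\]

{\bf Step 2.} Write $D_th=X\cdot\nabla h+\frac{\dv X}{t+1}h$. We have
\[
(X(x)-X(y))\cdot\nabla\Gamma(x-y)+\tfrac{N-2}N(\dv X)\,\Gamma(x-y)=0 .
\]
For fixed $n$, both $\bar g$ and $\tilde k_1\bar v^p+f$ are $O(\jy^{-N-2})$. So \eqref{pq} and Fubini's theorem give
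\begin{equation}\label{fubini}
\int\bar g\,D_q\tilde u+\int(\tilde k_1\bar v^p+f)\,D_p\bar v=0 .
\end{equation}
The function $\Psi(t)=(q+1)\Phi(t)-t\phi(t)$ is bounded and vanishes for $t\le2$. Direct differentiation gives
\begin{align*}
\bar g\,D_q\tilde u&=\tilde k_2\dv\big(XW^{q+1}\Phi(\tilde u/W)\big)-\tilde k_2W^q\,\Psi(\tilde u/W)\,D_qW,\\
\tilde k_1\bar v^pD_p\bar v&=\tfrac1{p+1}\tilde k_1\dv(X\bar v^{p+1}).
\end{align*}
Since $|D_qW|\le CW$, the integral of the term with $\Psi$ is $o(I)$ by \eqref{cut}. We integrate by parts in \eqref{fubini}. There are no terms at infinity, as $w_i=O(|y|^{-2N})$ for fixed $n$. Using \eqref{core}, we get
\[
\mathcal P(X)=\int fD_pV+o(I).
\]
For $X=y$, this is the second relation in \eqref{key}.

{\bf Step 3.} Fix $R$. The function $\tilde v-\bar v$ is nonnegative and harmonic in $B_{R_n}$, and its value $\delta_n$ at $0$ tends to $0$. By Harnack's inequality, it equals $(1+o(1))\delta_n$ on $B_R$. Also $I\ge c\int_{B_{1/\mu}}f_sV\ge c\mu^{-2}\sup f_s$. Hence
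\begin{equation}\label{fcore}
f=p\delta_nV^{p-1}+o(I)\quad\text{uniformly on }B_R,\qquad\delta_n\le CI .
\end{equation}
By oddness, $\int_{B_R}f\nabla V=o(I)$, while $\int_{B_R^c}f|\nabla V|\le CI/R$. As $R$ is arbitrary, $\mathcal P(e)=o(I)$.

Now choose $R=R(N,p)$ such that $Z\ge\alpha V/2$ outside $B_R$ and $\int_{B_R}V^{p-1}Z>0$. This is possible: if $\int V^p=\infty$, the last integral tends to $+\infty$, and otherwise $p\int V^{p-1}Z=\beta\int V^p>0$. By \eqref{fcore},
\[
J\ge c\int_{B_R}fV+\frac\alpha2\int_{B_R^c}fV-o(I).
\]
This gives $J\ge cI$. The bound $J\le CI$ is clear.
\end{proof}

From now on we use the following \emph{adapted charts}. If $m=2$, then $\pi_n$ is normal at $\xi$, and we put
\[
\zeta=\nabla\log(K\circ\pi_n)(0),\qquad\varrho=\mu|\zeta| .
\]
In this case \eqref{Q} defines a bounded function $Q$ on all of $\Sp^N$. Under (K2), if $\xi=\pi_a(x_n)\to a\in\mathcal C$, we take $\pi_n=\pi_a(x_n+\cdot)$ and put
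\[
\zeta=H_ax_n,\qquad\varrho=\mu|x_n|(|x_n|+\mu)^{m-2}.
\]

\begin{Lem}\label{lemone}
Let $\psi=0$ and let $(\xi,\mu)$ be a bubble with $\xi\to a$. Under {\rm(K2)} we have $a\in\mathcal C$. In all cases,
\begin{equation}\label{one}
I\le C_0\ell(\mu),\qquad\varrho=o(\ell(\mu)),\qquad J=(\nu Q(a)+o(1))\,\ell(\mu)
\end{equation}
for large $n$, where $C_0$ depends only on $N$, $p$ and $\sup|Q|$.
\end{Lem}

\begin{proof}
Suppose that $m=2$ or $a\in\mathcal C$. By \eqref{key} and Proposition \ref{propa1}, $\varrho=o(\ell+I)$, and then $cI\le J=\nu Q(a)\ell+o(\ell+I)$. This gives \eqref{one}. The case $m=2$ of this argument uses only that $K_1,K_2$ are positive and $C^2$. Under (K2) it therefore gives $\mu|\nabla K(\xi)|=o(\mu^2)$, so $a\in\mathcal C$.
\end{proof}

For a bubble $(\xi_j,\mu_j)$, we write $I_j,J_j$ for the above quantities. We denote by $W_j$ the function on $\Sp^N$ related to $W$ as $u$ is related to $\tilde u$. Likewise $V_j,Z_j,\bar v_j$ are related to $V,Z,\bar v$ as $v$ is to $\tilde v$. Thus $W_j=G(K_1V_j^p)$, $V_j\approx\mu_j^\alpha(\mu_j+|x-\xi_j|)^{2-N}$, and
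\begin{equation}\label{sphere}
c_1c_2I_j=\int_{\Sp^N}f_jV_j,\qquad c_1c_2J_j=\int_{\Sp^N}f_jZ_j,\qquad f_j=\tfrac{N(N-2)}4s+K_1(v^p-\bar v_j^p).
\end{equation}
We shall meet families of bubbles such that
\begin{equation}\label{star}
\xi_j\to a_j,\quad a_1,\dots,a_k\text{ are distinct},\quad u\le C\Big(\sum_{j=1}^kW_j+A\Big)\text{ for some numbers }A=A_n\to0 .
\end{equation}
Then $s\to0$. By Lemma \ref{lemW} we have $G(W_j^q)\le CV_j$, so that
\begin{equation}\label{vbound}
v\le C\Big(\sum_{j=1}^kV_j+A^q\Big).
\end{equation}

\begin{Lem}\label{lemball}
Assume \eqref{star}. In a fixed chart $\pi$, let $B$ be an open ball containing $x_*=\pi^{-1}(a_j)$, whose closure contains no other limit point. Then, for some $c>0$,
\[
c\,\nabla\log(K\circ\pi)(x_*)+\frac1{q+1}\int_Bk_2e^\psi\hat u^{q+1}\nabla\psi\longrightarrow0 .
\]
\end{Lem}

\begin{proof}
Multiply the equations for $\hat u$ and $\hat v$ by $\nabla\hat v$ and $\nabla\hat u$, add, and integrate by parts in $B$. By \eqref{star}, \eqref{vbound} and elliptic estimates, $\hat u,\hat v\to0$ in $C^1$ near $\partial B$. The forcing contributes $O(s\int_B\hat v)+o(1)=o(1)$. Hence
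\[
\int_B\Big(\frac{\nabla k_1}{p+1}\hat v^{p+1}+\frac{\nabla(k_2e^\psi)}{q+1}\hat u^{q+1}\Big)\to0 .
\]
By the same bounds and $\int U^{q+1}=\int V^{p+1}$, the measures $k_1\hat v^{p+1}dx$ and $k_2e^\psi\hat u^{q+1}dx$ on $B$ converge to the same positive multiple of $\delta_{x_*}$.
\end{proof}

\section{Proof of the compactness result}

Put $\hat\ell(\mu)=\mu^{-\alpha}\ell(\mu)$ and $\hat\iota(\mu)=\mu^{-\alpha}\iota(\mu)$. By (P) we have $\nu>\alpha$, so both functions are increasing for small $\mu$ and tend to $0$ as $\mu\to0$.

\begin{Prop}\label{propblow}
Assume that $Q\ne0$ on $\mathcal C$. Consider solutions of \eqref{eq2} with $\psi=0$ and $\max u\to\infty$. Then there are a nonempty finite set $S\subset\mathcal C$, with $|S|=1$ if $\Lambda=\infty$, and bubbles $(\xi_a,\mu_a)$, $a\in S$, such that $\xi_a\to a$, $\mu_a\approx\mu:=\max_{a'}\mu_{a'}$, and
\begin{equation}\label{blow}
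s\le C\hat\ell(\mu),\qquad u\le C\Big(\sum_{a\in S}W_a+\hat\ell(\mu)\Big).
\end{equation}
If $\eps=\eps_n\approx\mu$, $\mu_a/\eps\to\tau_a$ and $s/\hat\ell(\eps)\to s_*$, then
\begin{equation}\label{balance}
\tau_a\partial_{\tau_a}F_S(\tau)=s_*\,\alpha Mc_2(a)\tau_a^\alpha,\qquad a\in S .
\end{equation}
\end{Prop}

\begin{proof}
For a bubble $(\xi_j,\mu_j)$, put $A_j=\mu_j^{-\alpha}I_j$. By \eqref{sphere} and \eqref{one},
\begin{equation}\label{Aj}
cs\le A_j\le C_0\hat\ell(\mu_j).
\end{equation}

{\bf Step 1.} Consider two bubbles with $\mu_1\le\mu_2$, $d=|\xi_1-\xi_2|$ and $d/\mu_2\to\infty$. On $B(\xi_2,\mu_2)$ we have $u\approx\mu_2^{-\alpha}$ and $W_1\le Cd^{-\alpha}$. So the truncated source of the first bubble vanishes there, and $v-\bar v_1\ge cV_2$ on $\Sp^N$. On $B(\xi_2,d/2)$ we have $\bar v_1\approx V_1\approx\mu_1^\alpha d^{2-N}\le CV_2$, hence $f_1\ge cV_2^p$. Since $\int_{B_R}V^p\approx R^{N-2}\iota(1/R)$, it follows that
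\begin{equation}\label{lower}
A_1\ge cd^{2-N}\int_{B(\xi_2,d/2)}V_2^p\ge c\mu_2^{-\alpha}\iota(\mu_2/d).
\end{equation}
With \eqref{Aj} and the monotonicity of $\hat\ell$ and $\hat\iota$, we obtain
\begin{equation}\label{sep}
cd^{-\alpha}\iota(\mu_2)\le\iota(\mu_2/d)\le C\ell(\mu_2).
\end{equation}
The constants depend only on $N$, $p$ and the limiting potentials.

If $\Lambda=\infty$, \eqref{sep} is impossible. If $\Lambda=1$, it gives a uniform lower bound on $d$. If $\Lambda=0$, then $\sigma\ge m\ge2$. In that case $\varrho=o(\ell)$, together with (K1) or (K2), gives $\operatorname{dist}(\xi_j,\mathcal C)\le\mu_j\log\frac1{\mu_j}$. If the two bubbles had the same limit point, we would get $d\le2\mu_2\log\frac1{\mu_2}$, which contradicts \eqref{sep}.

Consequently, bubbles with $|\xi_i-\xi_j|/(\mu_i+\mu_j)\to\infty$ for $i\ne j$ have distinct limit points, and their number is bounded.

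{\bf Step 2.} We select bubbles in the usual way (compare \cite{SZ,Li1}). Put $\mathcal M=u^{1/\alpha}+v^{1/\beta}$. Suppose that $k\ge0$ bubbles have been chosen, and let $d_k(x)=\min_{j\le k}|x-\xi_j|$, with $d_0=1$. If $\max d_k\mathcal M\to\infty$, rescale at a maximum point $x$ by the factor $1/\mathcal M(x)$. Since $\mathcal M\le2\mathcal M(x)$ on $B(x,d_k(x)/2)$, the rescaled solutions converge to a nonzero nonnegative entire solution of the system with constant coefficients. Both components are positive by the maximum principle. Lemma \ref{lemclass} yields a new bubble with $d_k(\xi_{k+1})/\mu_{k+1}\to\infty$. Also $|\xi_{k+1}-\xi_j|/\mu_j\to\infty$ for $j\le k$, since $d_k\mathcal M$ is bounded on each $B(\xi_j,R\mu_j)$.

By Step 1 the process stops. We obtain $k\ge1$ bubbles with distinct limit points $a_j$ and $d_k\mathcal M\le C$. Moreover $k=1$ if $\Lambda=\infty$.

{\bf Step 3.} Let $x\in\Sp^N$ and $r=d_k(x)=|x-\xi_j|$. If $r\le\mu_j$, then $u(x)\le CW_j(x)$. Otherwise Lemma \ref{lemharnack}, after rescaling, bounds $u(x)$ by a multiple of the mean of $u$ over $B(x,r/10)$. Since $u\le2W_j+Gf_j$ by \eqref{core}, we get
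\[
u(x)\le CW_j(x)+C\int_{\Sp^N}\frac{f_j(x')\,dx'}{(r+|x'-\xi_j|)^{N-2}}\le C\big(W_j(x)+A_j\big).
\]
Thus \eqref{star} holds with $A=\max_jA_j\le C_0\hat\ell(\mu)$, and \eqref{blow} follows. By Lemma \ref{lemball}, $a_j\in\mathcal C$.

{\bf Step 4.} Number the bubbles so that $\mu=\mu_k$. As $Q(a_k)\ne0$, \eqref{one} and \eqref{key} give $A\ge c\hat\ell(\mu)$. Proposition \ref{propa2}(i) gives $A\le C(s+(k-1)\hat\iota(\mu))$. For $j<k$, we use \eqref{Aj} and \eqref{lower} to get
\[
C_0\hat\ell(\mu_j)\ge A_j\ge c\,(s+\hat\iota(\mu))\ge c\,\hat\ell(\mu).
\]
Hence $\mu_j\approx\mu$. Comparing the expressions for $J_j$ in \eqref{one} and Proposition \ref{propa2}(ii), and dividing by $\ell(\eps)$, we obtain \eqref{balance}.
\end{proof}

\begin{Lem}\label{lemconvex}
Let $|S|=1$ or $\Lambda<\infty$, and put $\mathcal F_S=F_S-M\sum_{a\in S}c_2(a)\tau_a^\alpha$.

{\rm(i)} If $F_S$ has a critical point in $(0,\infty)^S$, then $\rho(S)=0$.

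{\rm(ii)} $\mathcal F_S$ is strictly convex in the variables $t_a=\tau_a^\nu$. It has a critical point in $(0,\infty)^S$ if and only if $\rho(S)>0$. This point is unique, and we denote it by $\tau^S$.
\end{Lem}

\begin{proof}
If $\Lambda=1$, then $\nu=\min\{\sigma,N-2\}$ and $E_S$ is concave in $t$. Indeed, for $\sigma<N-2$ each $h_a$ is proportional to $t_a^{1/(p+1)}$, so $(\sum h_a)^{p+1}$ is concave by the reverse Minkowski inequality, while $\sum h_a^{p+1}$ is linear. For $\sigma\ge N-2$, $E_S$ is a positive combination of weighted geometric means. So in all cases $F_S$ is convex and homogeneous of degree one in $t$. It is continuous on the closed orthant and $C^1$ inside. Therefore
\[
F_S(t')\ge\nabla F_S(t)\cdot t',\qquad F_S(t)=\nabla F_S(t)\cdot t .
\]
This proves (i). The functions $-t_a^{\alpha/\nu}$ are strictly convex, and so is $\mathcal F_S$. At a critical point of $\mathcal F_S$, all components of $\nabla F_S$ are positive, whence $\rho(S)>0$. Conversely, if $\rho(S)>0$, then $\mathcal F_S$ is coercive and attains its minimum on the closed orthant. If $t_a=0$, increasing $t_a$ to $h$ changes $\mathcal F_S$ by at most $Ch-ch^{\alpha/\nu}$, by subadditivity of $F_S$. So the minimum is interior.
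\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{th1}}]
If $\max u\to\infty$ along a sequence of solutions, Proposition \ref{propblow} with $s=0$ gives a critical point of some $F_S$. By Lemma \ref{lemconvex}(i), this contradicts (N). Elliptic estimates now bound $u,v$ in $C^2$. Since $\|u\|_\infty\le C\|u\|_\infty^{pq}$ and $pq>1$, we have $\max u\ge c$. The lower bounds follow from the gradient bound and the positivity of $G$. The last assertion holds because we allowed the potentials to vary in that case.
\end{proof}

\section{Proof of the existence result}

In this section the potentials are fixed and satisfy the assumptions of Theorem \ref{th2}. We write $\mathrm i(T,\mathcal O)$ for the fixed point index of a compact map $T$ on an open set $\mathcal O$; see \cite{GD}. For small $s>0$, define $\eps$ by $s=\hat\ell(\eps)$.

\subsection{Rescaled unknowns}

Fix $S\subset\mathcal C$ with $\rho(S)>0$, so that $|S|=1$ or $\Lambda<\infty$. Put $\eps_a=\tau_a^S\eps$. Fix $\delta>0$ such that the sets $\pi_a(B_{4\delta})$, $a\in S$, are disjoint and
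\begin{equation}\label{Hsign}
H_ax\cdot\nabla(K\circ\pi_a)(x)>0\qquad\text{for }0<|x|\le\delta .
\end{equation}
Let $(\eta_a)_{a\in S}$ be a partition of unity on $\Sp^N$ with $\eta_a=1$ on $\pi_a(B_{3\delta})$.

Let $\mathcal Y$ be the Banach space of $g\in C(\R^N)$ with $\jy^{N+1}g\to0$ at infinity, normed by $\sup\jy^{N+1}|g|$. For $g\ne0$, define its center $z(g)$, its width $r(g)$ and its profile $g^\sharp$ by
\[
z=\frac{\int yg^2}{\int g^2},\qquad\int g^2=r^{N-2q\alpha}\int U^{2q},\qquad g^\sharp(y)=r^{q\alpha}g(z+ry).
\]
Here $N\ne2q\alpha$ since $q>1$. The functions $z,r$ are smooth on $\mathcal Y\setminus\{0\}$, the map $g\mapsto g^\sharp$ is continuous, and $z(g^\sharp)=0$, $r(g^\sharp)=1$.

The operator
\[
\mathcal D_ah(y)=c_2(a)^{-1}\eps_a^{q\alpha}\big(\Omega^{\frac{N+2}2}h\circ\pi_a\big)(\eps_ay)
\]
maps $C(\Sp^N)$ into $\mathcal Y$. Inverting this formula defines a bounded map $\mathcal D_a^{-1}:\mathcal Y\to L^{N-1}(\Sp^N)$, so $G\mathcal D_a^{-1}:\mathcal Y\to C(\Sp^N)$ is compact. Define $\mathbf A=\mathbf A_S:C(\Sp^N)\to C(\Sp^N)\times\mathcal Y^S$ by
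\[
\mathbf A(u)=\Big(\min\{u_+/s,3\}^q,\ \big(\mathcal D_a[\eta_aK_2(u_+^q-(3s)^q)_+]\big)_{a\in S}\Big).
\]
Let $\mathcal O_S$ be the bounded open set of $g=(g_0,(g_a)_{a\in S})$ such that, with $z_a=z(g_a)$ and $r_a=r(g_a)$,
\[
\|g_0\|_\infty<4^q,\qquad g_a\ne0,\qquad\|g_a^\sharp-U^q\|_{\mathcal Y}<1,\qquad|\log r_a|<1,\qquad\eps_a|z_a|<\delta .
\]

We deform $K_2$ by small bumps which pin down the center and the width of each bubble. Fix a nonzero radial nonincreasing $\chi\in C_c^\infty(B_1)$, and put
\[
\gamma_0=-\frac1{q+1}\int y\cdot\nabla\chi\,U^{q+1}>0,\qquad\gamma_1=-\int\chi\,y_1U^q\partial_1U>0 .
\]
For $\lambda\in[0,1]$, set
\begin{equation}\label{psi}
\psi_a(y)=\lambda\Big(\log r_a+\mathbf b_a\cdot\frac{y-z_a}{r_a}\Big)\chi\Big(\frac{y-z_a}{r_a}\Big),\qquad\mathbf b_a=\frac{H_az_a}{\langle H_az_a\rangle}.
\end{equation}
Let $\psi=\sum_a\psi_a(\pi_a^{-1}(\cdot)/\eps_a)$ on $\Sp^N$, and define
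\[
\mathbf B_\lambda(g)=s+G(K_1v_+^p),\qquad v=G\Big(e^\psi\Big(s^qK_2g_0+\sum_{a\in S}\mathcal D_a^{-1}g_a\Big)\Big).
\]
This is a compact homotopy on $\overline{\mathcal O}_S$. The map $\mathbf B_0$ is defined everywhere, and $\mathbf B_0\mathbf A=T_s$. If $g=\mathbf A\mathbf B_\lambda(g)$, then $u=\mathbf B_\lambda(g)$ and $v$ solve \eqref{eq2}.

For $g\in\overline{\mathcal O}_S$, put $\xi_a=\pi_a(\eps_az_a)$ and $\mu_a=\eps_ar_a$, and let $V_a,W_a$ be the associated functions. Since $|g_a^\sharp|\le C\jy^{-N-1}$ and $pq>1$, we have for small $s$
\begin{equation}\label{Bbound}
|v|\le C\Big(\sum_aV_a+s^q\Big),\qquad\mathbf B_\lambda(g)\le2s+C\sum_aW_a .
\end{equation}
On the support of $\eta_a$ we have $\sum_{a'}W_{a'}\le CW_a$. Hence Lemma \ref{lemW} gives
\begin{equation}\label{dom}
u\le2s+C\sum_aW_a\quad\Longrightarrow\quad0\le\mathbf A(u)_a\le C\langle y-z_a\rangle^{-N-2}.
\end{equation}
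Under such a bound, locally uniform convergence implies convergence in $\mathcal Y$.

\subsection{Some estimates on the fixed points}

\begin{Lem}\label{lemfix}
Let $s\to0$, $\lambda\to0$, and let $g\in\overline{\mathcal O}_S$ be fixed points of $\mathbf A\mathbf B_\lambda$. Then $g_a^\sharp\to U^q$ in $\mathcal Y$, $r_a\to1$ and $\eps_az_a\to0$. If also $\ell(\eps)=o(\lambda)$, then $g_a\to U^q$ in $\mathcal Y$.
\end{Lem}

\begin{proof}
Let $\eps_az_a\to x_*$. By \eqref{Bbound}, the solutions rescaled at $(\xi_a,\mu_a)$ converge to an entire solution of the system with constant coefficients. By \eqref{dom}, $g_a^\sharp$ converges in $\mathcal Y$ to a multiple of the $q$-th power of its first component. The limit is nonzero, with center $0$ and width $1$. By Lemma \ref{lemclass}, there is a bubble with center $\xi_a$ and width comparable to $\mu_a$. So \eqref{star} holds with $A=s$. Lemma \ref{lemball}, with $\pi=\pi_a$ and $B=B_{2\delta}$, gives
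\[
c\,\nabla\log(K\circ\pi_a)(x_*)+\frac\lambda{\mu_a}\big(c'\mathbf b_a+o(1)\big)\to0,\qquad c,c'>0 .
\]
If $x_*\ne0$, then $\mathbf b_a\to H_ax_*/|H_ax_*|$, and the scalar product with $H_ax_*$ contradicts \eqref{Hsign}. So $x_*=0$. By the normalization of $\mathcal D_a$, the limit of $g_a^\sharp$ is then $t^{q\alpha}U^q(t\,\cdot)$ for some $t$. Its width is $1$, so $t=1$, and $(\xi_a,\mu_a)$ is a bubble.

Write $\ell=\ell(\eps)$. Proposition \ref{propa2}(i) gives $I_a\le C\ell$. We apply Lemma \ref{lemkey} in adapted charts converging to $\pi_a$. In the rescaled variable, the bump $\psi_a$ is $\lambda[(\log r_a+\mathbf b_a\cdot y)\chi+o(1)]$ in $C^1$, with bounded support. The other bumps are supported in $|y|\ge c/\eps$, where $|X\cdot\nabla\psi|\le C\lambda/\eps$ and $\int w_2\le C\eps^2$. Hence the contributions of $\psi$ to $\mathcal P(e)$ and $\mathcal P(y)$ are
\[
\lambda(\gamma_1\mathbf b_a\cdot e+o(1))\qquad\text{and}\qquad-\lambda(\gamma_0\log r_a+o(1)).
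\]
The vector $e=\zeta/|\zeta|$ of Proposition \ref{propa1} satisfies $\mathbf b_a\cdot e=(1+o(1))|\mathbf b_a|$. So the first relation in \eqref{key} gives
\begin{equation}\label{trans}
\varrho+\lambda|\mathbf b_a|=o(\ell+\lambda).
\end{equation}
Let $r_a\to r_a^*$, $\tau_a=r_a^*\tau_a^S$ and $\lambda/(\ell+\lambda)\to\vartheta\in[0,1]$. The second relation in \eqref{key}, with \eqref{trans} and Propositions \ref{propa1} and \ref{propa2}(ii), gives
\[
(1-\vartheta)\,\tau_a\partial_{\tau_a}\mathcal F_S(\tau)+\vartheta\,c_1(a)c_2(a)\gamma_0\log r_a^*=0 .
\]
Multiply by $1-(r_a^*)^{-\nu}$ and sum over $a$. In the variables $t_a=\tau_a^\nu$, the result is
\[
(1-\vartheta)\nu\,(t-t^S)\cdot\nabla_t\mathcal F_S(t)+\vartheta\gamma_0\sum_ac_1(a)c_2(a)\big(1-(r_a^*)^{-\nu}\big)\log r_a^*=0 .
\]
By Lemma \ref{lemconvex}, the left side is positive unless all $r_a^*=1$. Finally, if $\ell=o(\lambda)$, then \eqref{trans} gives $\mathbf b_a\to0$, so $z_a\to0$.
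\end{proof}

For $g\in\mathcal Y$ near $U^q$, define $\psi_a$ by \eqref{psi} with $g_a=g$, and put
\[
\mathcal R_{a,\lambda}(g)=\Big(\Gamma*\big(\Gamma*(e^{\psi_a}g)\big)^p\Big)^q .
\]
Since $|\Gamma*h|\le C\|h\|_{\mathcal Y}V$ and $U^q\le C\jy^{-N-2}$, this is a compact differentiable map into $\mathcal Y$.

\begin{Lem}\label{lemindex}
Let $\mathcal N$ be a sufficiently small ball around $U^q$ in $\mathcal Y$. For all small $\lambda>0$, $U^q$ is the only fixed point of $\mathcal R_{a,\lambda}$ in $\overline{\mathcal N}$, and $\mathrm i(\mathcal R_{a,\lambda},\mathcal N)=(-1)^{N+1-\ind(a)}$.
\end{Lem}

\begin{proof}
A fixed point $g=u^q$ gives a solution of $-\Delta u=v^p$, $-\Delta v=e^{\psi_a}u^q$ with $u\approx U$ and $v\approx V$. The Pohozaev identities read $\int X\cdot\nabla\psi_a\,e^{\psi_a}u^{q+1}=0$ for $X=e$ and $X=y$. Divided by $\lambda$, they imply
\[
\gamma_1|\mathbf b_a|+\gamma_0|\log r_a|\le o(1)\,(|\mathbf b_a|+|\log r_a|),
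\]
where $o(1)$ tends to $0$ with the radius of $\mathcal N$. Hence $z_a=0$, $r_a=1$ and $\psi_a=0$. Then $g=U^q$ by Lemma \ref{lemclass}.

The derivative at $U^q$ is $\mathcal A(\mathrm{Id}+\lambda\mathcal B)$, where
\[
\mathcal Ah=qU^{q-1}\,\Gamma*(pV^{p-1}\,\Gamma*h),\qquad\mathcal Bh=\big(r'(h)+H_az'(h)\cdot y\big)\chi U^q,
\]
and $r',z'$ are the derivatives of $r,z$ at $U^q$. The operator $\mathcal A$ is compact, and its range lies in the space of functions $h=O(U^q)$. On this space it is symmetric for the product $(h,h')=\int hh'U^{1-q}$, because
\[
(\mathcal Ah,h')=pq\int V^{p-1}(\Gamma*h)(\Gamma*h').
\]
So its nonzero eigenvalues are real and semisimple. We have $\mathcal AU^q=pq\,U^q$. The second variation of the quotient in Lemma \ref{lemground} gives $(\mathcal Ah,h)\le(h,h)$ when $(h,U^q)=0$. Thus $pq$ is simple and is the only eigenvalue larger than $1$.

By Lemma \ref{lemground}, the eigenspace of $1$ is spanned by $h_l=qU^{q-1}Y_l$, $0\le l\le N$. The dual eigenvectors are $h\mapsto\int hY_l$, and the matrix $(\int h_lY_{l'})$ is diagonal with entries $n_0,n_1,\dots,n_1>0$. The $h_l$ generate dilations and translations, so $(r',z')(h_l)$ is the standard basis of $\R^{1+N}$. Since $\int\chi U^qY_0=-\gamma_0$, the spectral projection of $\mathcal A\mathcal B$ onto this eigenspace has the matrix
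\[
\begin{pmatrix}-\gamma_0/n_0&0\\0&\gamma_1H_a/n_1\end{pmatrix}.
\]
The eigenvalues of $\mathcal A(\mathrm{Id}+\lambda\mathcal B)$ near $1$ are therefore $1+\lambda t+o(\lambda)$, where $t$ runs over the eigenvalues of this matrix. None equals $1$, and exactly $N-\ind(a)$ of them have real part larger than $1$. Nonreal eigenvalues occur in pairs. Adding the eigenvalue near $pq$, we conclude by the Leray--Schauder formula.
\end{proof}

\begin{Prop}\label{proplocal}
For small $s>0$, $\displaystyle\mathrm i\big(T_s,\mathbf A_S^{-1}(\mathcal O_S)\big)=\prod_{a\in S}(-1)^{N+1-\ind(a)}$.
\end{Prop}

\begin{proof}
At a fixed point, $0\le g_0\le3^q$. So, by Lemma \ref{lemfix}, there are $\lambda_0,s_0>0$ such that $\mathbf A\mathbf B_\lambda$ has no fixed point on $\partial\mathcal O_S$ for $0\le\lambda\le\lambda_0$ and $0<s\le s_0$. By the commutativity and the homotopy invariance of the index,
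\[
\mathrm i(\mathbf B_0\mathbf A,\mathbf A^{-1}(\mathcal O_S))=\mathrm i(\mathbf A\mathbf B_0,\mathcal O_S)=\mathrm i(\mathbf A\mathbf B_\lambda,\mathcal O_S).
\]
Let $\mathcal O'=\{\|g_0\|_\infty<4^q\}\times\mathcal N^S$, with $\mathcal N$ so small that $\mathcal O'\subset\mathcal O_S$. By the last assertion of Lemma \ref{lemfix} and a diagonal argument, we can fix $\lambda\in(0,\lambda_0]$ for which Lemma \ref{lemindex} applies and, for all small $s$, all fixed points in $\mathcal O_S$ lie in $\mathcal O'$.

For $g\in\overline{\mathcal O'}$ we have
\[
v=G\mathcal D_a^{-1}(e^{\psi_a}g_a)+O\Big(\sum_{a'\ne a}V_{a'}+s^q\Big),
\]
where the first term is comparable to $V_a$. Fix $R$. The error is $o(V_a)$ on $B(a,2R\eps)$. By this and \eqref{Theta2}, its contribution to $\eps^\alpha\mathbf B_\lambda(g)$ on $B(a,R\eps)$ tends to $0$ with $s$. Together with \eqref{dom}, this shows that $(\mathbf A\mathbf B_\lambda g)_a\to\mathcal R_{a,\lambda}(g_a)$ in $\mathcal Y$, uniformly on $\overline{\mathcal O'}$.

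For small $s$, the linear homotopy from $\mathbf A\mathbf B_\lambda$ to $g\mapsto(0,(\mathcal R_{a,\lambda}(g_a))_a)$ thus has no fixed point on $\partial\mathcal O'$. The product formula and Lemma \ref{lemindex} finish the proof.
\end{proof}

\subsection{The degree formula}

\begin{proof}[\textbf{Proof of Theorem \ref{th2}}]
Let $R$ be large and let $\mathbb B_R$ be the ball of radius $R$ in $C(\Sp^N)$. Since $\|T_0u\|_\infty\le C\|u\|_\infty^{pq}$, the fixed point $0$ has index $1$. Hence $\mathrm i(T_s,\mathbb B_R)=1+\Deg$ for small $s\ge0$.

A fixed point of $T_s$ satisfies $\min u\ge s+c(\min u)^{pq}$, so there is none for large $s$. By \eqref{blow}, the fixed points are bounded when $s$ stays in a compact subset of $(0,\infty)$. So the total index of $T_s$ is $0$ for every $s>0$.

Consider fixed points $u\notin\mathbb B_R$ with $s\to0$. By Theorem \ref{th1} and the compactness of $T_0$, we have $\max u\to\infty$, and Proposition \ref{propblow} applies. By (N) and Lemma \ref{lemconvex}(i), $s/\hat\ell(\mu)$ is bounded away from $0$. Thus $\mu\approx\eps$, and \eqref{balance} holds with $s_*=1$. By Lemma \ref{lemconvex}(ii), $\rho(S)>0$ and $\mu_a/\eps\to\tau^S_a$. From \eqref{blow} and \eqref{vbound} we get $v\le C(\sum V_a+s^q)$, hence $u\le2s+C\sum W_a$. As in \eqref{dom}, the function $\mathbf A_S(u)_a$, translated by $\pi_a^{-1}(\xi_a)/\eps_a$, converges to $U^q$ in $\mathcal Y$. Therefore $\mathbf A_S(u)\in\mathcal O_S$ for large $n$.

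Conversely, by Lemma \ref{lemfix} and \eqref{Bbound}, fixed points in $\mathbf A_S^{-1}(\mathcal O_S)$ blow up exactly at the points of $S$ as $s\to0$. So for small $s$, each fixed point of $T_s$ lies in exactly one of the sets $\mathbb B_R$ and $\mathbf A_S^{-1}(\mathcal O_S)$, $\rho(S)>0$. By additivity and Proposition \ref{proplocal},
\[
0=1+\Deg+\sum_{\rho(S)>0}\ \prod_{a\in S}(-1)^{N+1-\ind(a)} .\qedhere
\]
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{th3}}]
Here $m=2$ and $\sigma=p-2\in[1,2]$, so (P) holds and $\Lambda=\infty$. As $K_1=1$, in every normal chart we have
\[
k_1=(1+|x|^2/4)^{-\frac{3-\sigma}2}.
\]
By \eqref{Q}, $Q>0$ everywhere. Thus (N) holds for every $K_2$. If $K_2$ is a Morse function, then so is $K$, and \eqref{BC} gives $\Deg=-1$, because the Euler characteristic of $\Sp^3$ is $0$. So a solution exists. A general $K_2$ is a $C^2$ limit of Morse functions. By the uniform bounds in Theorem \ref{th1}, a subsequence of the corresponding solutions converges to a positive solution.
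\end{proof}

\appendix

\section{Energy expansion}

Let $\mathcal P_0$ be the part of $\mathcal P$ which does not contain $\nabla\psi$, that is,
\[
\mathcal P_0(X)=\sum_{i=1}^2\mu\int X\cdot(\nabla\log\kappa_i)(\mu y)\,w_i .
\]

\begin{Prop}\label{propa1}
Let $(\xi,\mu)$ be a bubble with $\xi\to a$, where $a\in\mathcal C$ under {\rm(K2)}. Use adapted charts, and let $e=\zeta/|\zeta|$ (any unit vector if $\zeta=0$). Along a subsequence, for some $c,C>0$,
\[
\mathcal P_0(e)\ge c\varrho-o(\ell(\mu)),\qquad|\mathcal P_0(y)+\nu Q(a)\ell(\mu)|\le C\varrho+o(\ell(\mu)).
\]
For $m=2$, only the positivity and the $C^2$ regularity of the potentials are used.
\end{Prop}

\begin{proof}
By \eqref{core} and Lemma \ref{lemW}, $w_1\to\frac{V^{p+1}}{p+1}$ and $w_2\to\frac{U^{q+1}}{q+1}$, with $w_1\le C\jy^{-N-\sigma}$ and $w_2\le C\jy^{-N-\theta}$, where $\theta>\max\{2,\sigma\}$.

First let $m=2$. The function $\nabla\log\kappa_2$ is uniformly Lipschitz on $\R^N$ and equals $(q+1)\zeta$ at $0$. By dominated convergence and oddness, the term $i=2$ is
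\[
\Big(\int U^{q+1}+o(1)\Big)\varrho+o(\mu^2)\quad\text{for }X=e,\qquad
o(\varrho)+2\mu^2\int\frac{P_2U^{q+1}}{q+1}+o(\mu^2)\quad\text{for }X=y .
\]
The term $i=1$ equals $\frac\mu{p+1}\int X\cdot\nabla\kappa_1(\mu y)\,\bar v^{p+1}$, and $|\nabla\kappa_1(x)|\le C\min\{|x|,|x|^{-1}\}$.

If $\sigma>2$, dominated convergence shows that this term is $o(\mu^2)$ for $X=e$, and $2\mu^2\int\frac{P_1V^{p+1}}{p+1}+o(\mu^2)$ for $X=y$.

If $\sigma\le2$, then $\mu^2=o(\ell)$, and for $X=e$ the term is $O(\mu\,\omega_1(\mu))=o(\ell)$. Let $X=y$. For $\sigma=2$, we split the integral at $|y|=t/\mu$ with $t$ small and use $x\cdot\nabla\kappa_1=2P_1+o(|x|^2)$. The outer part is $O(\mu^2/t^2)$, and we obtain $(-2Q(a)+o(1))\ell$. For $\sigma<2$, we substitute $x=\mu y$ and use $V\sim M\Gamma$. Since $\dv(x\Gamma^{p+1})=-\sigma\Gamma^{p+1}$ away from $0$, the term divided by $\mu^\sigma$ tends to
\[
\frac{M^{p+1}}{p+1}\int x\cdot\nabla\kappa_1\,\Gamma^{p+1}=\frac{\sigma M^{p+1}}{p+1}\int(\kappa_1-1)\Gamma^{p+1}=-\sigma Q(a),
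\]
where $\kappa_1$ now refers to $\pi_a$.

Now assume (K2). Let $t_n=|x_n|+\mu$ and $(x_n,\mu)/t_n\to(x_*,\mu_*)$. In the chart $\pi_a$ we have $|\nabla\log k_i|\le C|x|^{m-1}$ on $\R^N$. Since $m<\sigma$, dominated convergence gives
\[
\frac{\mathcal P_0(X)}{\mu t_n^{m-1}}=\int X\cdot\Big(\nabla P_1(x_*+\mu_*y)\frac{V^{p+1}}{p+1}+\nabla P_2(x_*+\mu_*y)\frac{U^{q+1}}{q+1}\Big)+o(1).
\]
If $x_*=0$, then $\varrho=o(\ell)$, and the integral is $0$ for $X=e$ and $-mQ(a)$ for $X=y$. If $x_*\ne0$, then $\varrho\approx\mu t_n^{m-1}\ge\ell$, which gives the second inequality. In this case the integral is positive for $X=H_ax_*/|x_*|$. Indeed, $t\mapsto|t|^{m-2}t$ is odd and increasing, so its integral at $t=x_{*l}+\mu_*y_l$ against a positive even weight has the sign of $x_{*l}$.
\end{proof}

\begin{Prop}\label{propa2}
Assume \eqref{star}, and put $\mu=\max_j\mu_j$ and $S=\{a_1,\dots,a_k\}$.

{\rm(i)} $\mu_j^{-\alpha}I_j\le C\big(s+(k-1)\hat\iota(\mu)\big)+o(A)$.

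{\rm(ii)} If $\mu_i/\eps\to\tau_i\in(0,\infty)$ for all $i$, then
\[
c_1(a_j)c_2(a_j)J_j=\alpha Mc_2(a_j)\tau_j^\alpha s\eps^\alpha+\iota(\eps)\,\tau_j\partial_{\tau_j}E_S(\tau)+o\big(\eps^\alpha(s+A)+(k-1)\iota(\eps)\big).
\]
\end{Prop}

\begin{proof}
Let $\Theta(x,h)=(x+h)^p-x^p$. From $\Theta=ph\int_0^1(x+th)^{p-1}dt$, we see that changing $x$ and $h$ by factors $1+o(1)$ changes $\Theta$ by such a factor. Also $\Theta(x,th)\le t^{\max\{1,p\}}\Theta(x,h)$ for $t\ge1$. Hence, for every $\eta>0$,
\begin{equation}\label{Theta1}
\Theta(x,h+h')\le(1+\eta)\Theta(x,h)+C_\eta\Theta(x,h').
\end{equation}

Put $\Sigma_j=\sum_{i\ne j}V_i$. We have $\int V_j\approx\mu_j^\alpha$ and $\int V_j^p\approx\hat\iota(\mu_j)$. So, for a constant $B\ge0$,
\[
\int\Theta(V_j,B)V_j\le CB^p\mu_j^\alpha+C\one_{\{p>1\}}B\,\hat\iota(\mu_j).
\]
Note that $\mu^{p\alpha}\le\hat\iota(\mu)$, and that $t^{-\alpha}\hat\iota(t)$ is increasing for small $t$ if $p>1$. Near $a_j$ we have $\Sigma_j\le C\mu^\alpha$. Away from $a_j$ we have $V_j\le C\mu_j^\alpha$ and $\Theta(V_j,\Sigma_j)\le C\sum_iV_i^p$. As $q>1$ and $pq>1$, it follows that
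\begin{equation}\label{Theta2}
\int\Theta(V_j,\Sigma_j)V_j\le C(k-1)\mu_j^\alpha\hat\iota(\mu),\qquad\int\Theta(V_j,A^q)V_j=o(\mu_j^\alpha A).
\end{equation}

Let $\mathcal E_j=\{u\ge2W_j\}$ and $D_i=B(\xi_i,R_n\mu_i)$, where $R_n\to\infty$ slowly. The nonnegative function $L(v-\bar v_j)$ is supported in $\mathcal E_j$. On $D_i$, $i\ne j$, it equals $e^\psi K_2u^q$, and this part has the potential $(1+o(1))V_i$. By \eqref{star}, the remaining part is at most $C(\one_{\mathcal E_j}W_j^q+\sum_{i\ne j}\one_{D_i^c}W_i^q+A^q)$. Therefore, by Lemma \ref{lemW},
\[
(1-o(1))\Sigma_j\le v-\bar v_j\le(1+o(1))\Sigma_j+CA^q+Cw,\qquad w=G(\one_{\mathcal E_j}W_j^q)=o(V_j).
\]
By the symmetry of $G$ and \eqref{cut},
\[
\int\Theta(V_j,w)V_j\le C\int wV_j^p\le C\int_{\mathcal E_j}W_j^{q+1}=o(I_j).
\]
The lower bound on $v-\bar v_j$ gives $\int\Theta(V_j,\Sigma_j)V_j\le CI_j$. With \eqref{Theta1} and \eqref{Theta2}, we conclude that
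\begin{equation}\label{L1}
\int\big|v^p-\bar v_j^p-\Theta(V_j,\Sigma_j)\big|V_j=o(I_j+\mu_j^\alpha A).
\end{equation}
Now (i) follows from \eqref{sphere}, \eqref{Theta2} and \eqref{L1}.

For (ii), note that $\eps^{-\alpha}V_i\to h_i$ and $\eps^{-\alpha}Z_i\to\alpha h_i$ away from $a_i$, where $h_i=h_{a_i}$. Both are bounded by $C|x-\xi_i|^{2-N}$. Since $\frac{N(N-2)}4\int G(a_j,\cdot)=1$, the forcing in \eqref{sphere} gives the first term. It remains to show that
\[
\iota(\eps)^{-1}\int K_1\Theta(V_j,\Sigma_j)Z_j\to\tau_j\partial_{\tau_j}E_S(\tau).
\]

If $\sigma<N-2$, then $p(N-2)<N$, and the integrand divided by $\eps^\sigma$ is bounded by the uniformly integrable function $C\sum_i|x-\xi_i|^{-p(N-2)}$. So the limit is
\[
\alpha\int K_1\Big[\Big(\sum_ih_i\Big)^p-h_j^p\Big]h_j=\tau_j\partial_{\tau_j}E_S .
\]

If $\sigma\ge N-2$, the region outside the balls $B(a_i,t)$ contributes $O(\eps^\sigma)=o(\iota(\eps))$ for fixed $t$. Up to relative errors which vanish with $t$, we have $\Theta=V_i^p$ on $B(a_i,t)$ for $i\ne j$, and $\Theta=pV_j^{p-1}\Sigma_j$ on $B(a_j,t)$. Moreover,
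\[
p\int_{B_R}V^{p-1}Z=\beta\int_{B_R}V^p-R\int_{\partial B_R}V^p=(\beta+o(1))\int_{B_R}V^p\qquad\text{as }R\to\infty .
\]
Letting $n\to\infty$ and then $t\to0$, we obtain the limit
\[
M'\sum_{i\ne j}\big(\alpha c_1(a_i)\tau_i^\beta h_j(a_i)+\beta c_1(a_j)\tau_j^\beta h_i(a_j)\big)=\tau_j\partial_{\tau_j}E_S .\qedhere
\]
\end{proof}

\section{Some technical estimates}

\begin{Lem}\label{lemW}
For charts in a compact family and $\mu\to0$, we have $W\to U$ locally uniformly. There is $\theta>\max\{2,\sigma\}$ such that
\[
\jy|\nabla W|\le CW,\qquad\tilde k_2W^q\le C\jy^{-N-2},\qquad\tilde k_2W^{q+1}\le C\jy^{-N-\theta}.
\]
On the sphere, $W_j\approx\mu_j^{-\alpha}U(|x-\xi_j|/\mu_j)$. Moreover, $|h|\le\jy^{-N-1}$ implies $|\Gamma*h|+\jy|\nabla\Gamma*h|\le CV$.
\end{Lem}

\begin{proof}
We have $\kappa_1\approx\langle x\rangle^{\sigma-N}$ and $\kappa_2\approx\langle x\rangle^{q(N-2)-N-2}$. The convergence follows from dominated convergence. Newton's formula, applied to radial upper and lower bounds of $\tilde k_1V^p$, gives
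\[
W\approx U\quad\text{for }|y|\le1/\mu,\qquad W\approx U(1/\mu)\,|\mu y|^{2-N}\quad\text{for }|y|\ge1/\mu .
\]
This is the estimate of $W_j$. For $|y|\ge1/\mu$ it also gives
\[
\tilde k_2W^q\approx U(1/\mu)^q|\mu y|^{-N-2},\qquad\tilde k_2W^{q+1}\approx U(1/\mu)^{q+1}|\mu y|^{-2N}.
\]
Choose $\theta$ with $\max\{2,\sigma\}<\theta<\min\{N,Np\}$. It then suffices to check that $U^q\le C\jy^{-N-2}$ and $U^{q+1}\le C\jy^{-N-\theta}$. These follow from Lemma \ref{lemground} and
\[
q\sigma=N+2p+2,\quad q(N-2)>N+2,\quad(q+1)\sigma=N+Np,\quad(q+1)(N-2)>2N .
\]
The function $\tilde k_1V^p$ is comparable to a constant on $B(y,\jy/2)$. Splitting the convolution at this ball gives $|\nabla W|\le C\jy\tilde k_1V^p+CW/\jy$ and $W\ge c\jy^2\tilde k_1V^p$, which proves the gradient bound. The same splitting proves the last assertion.
\end{proof}

\begin{Lem}\label{lemharnack}
Let $u,v>0$ solve $-\Delta u=k_1v^p+f_0$, $-\Delta v=k_2u^q$ in $B_2$. Assume that $C_1^{-1}\le k_i\le C_1$, $u\le C_1$, $f_0\ge0$ and $\sup f_0\le C_1\inf f_0$. Then $\sup_{B_1}u\le C\inf_{B_1}u$, with $C=C(N,p,C_1)$.
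\end{Lem}

\begin{proof}
Let $a=\inf_{B_1}u$ and $b=\inf_{B_1}v$. By the weak Harnack inequality, $\int_{B_{3/2}}u\le Ca$ and $\int_{B_{3/2}}v\le Cb$. Testing the first equation with a cut-off function in $B_1$, we get $b^p+\sup f_0\le Ca$. For $1\le r<r'\le3/2$, interior estimates give
\[
\sup_{B_r}v\le\frac{Cb}{(r'-r)^N}+C\|u\|_{L^{qN}(B_{r'})}^q,\qquad\sup_{B_r}u\le\frac{Ca}{(r'-r)^N}+C\sup_{B_{r'}}v^p .
\]
We combine these at an intermediate radius. Since $pq>1$ and $u\le C_1$, we have $\|u\|_{L^{qN}}^{pq}\le C\|u\|_{L^{qN}}$. Interpolating this norm between $L^1$ and $L^\infty$, we obtain
\[
\sup_{B_r}u\le\frac12\sup_{B_{r'}}u+\frac{Ca}{(r'-r)^{N(p+1)}} .
\]
The standard iteration over the radii gives $\sup_{B_1}u\le Ca$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BC} A. Bahri, J.-M. Coron, The scalar-curvature problem on the standard three-dimensional sphere, J. Funct. Anal. 95 (1991), 106--172.

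\bibitem{BCCH} M. Ben Ayed, Y. Chen, H. Chtioui, M. Hammami, On the prescribed scalar curvature problem on 4-manifolds, Duke Math. J. 84 (1996), 633--677.

\bibitem{CGY} S.-Y. A. Chang, M. Gursky, P. Yang, The scalar curvature equation on 2- and 3-spheres, Calc. Var. Partial Differential Equations 1 (1993), 205--229.

\bibitem{CL1} C.-C. Chen, C.-S. Lin, Blowing up with infinite energy of conformal metrics on $S^n$, Comm. Partial Differential Equations 24 (1999), 785--799.

\bibitem{CL2} C.-C. Chen, C.-S. Lin, Prescribing scalar curvature on $S^N$, Part 1: Apriori estimates, J. Differential Geom. 57 (2001), 67--171.

\bibitem{FKP} R. L. Frank, S. Kim, A. Pistoia, Non-degeneracy for the critical Lane--Emden system, Proc. Amer. Math. Soc. 149 (2021), 265--278.

\bibitem{GD} A. Granas, J. Dugundji, Fixed Point Theory, Springer, New York, 2003.

\bibitem{GLP} Q. Guo, J. Liu, S. Peng, Existence and non-degeneracy of positive multi-bubbling solutions to critical elliptic systems of Hamiltonian type, arXiv:2205.15719.

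\bibitem{GHPY} Y. Guo, Y. Hu, S. Peng, T. Yuan, Classification of positive solutions to the critical Lane--Emden system, preprint, arXiv:2610.27875.

\bibitem{GKPY} Y. Guo, S. Kim, A. Pistoia, S. Yan, Sign-changing solutions for critical Hamiltonian systems in $\R^N$, arXiv:2506.13077.

\bibitem{HV} J. Hulshof, R. C. A. M. van der Vorst, Asymptotic behaviour of ground states, Proc. Amer. Math. Soc. 124 (1996), 2423--2431.

\bibitem{JK} S. Jin, S. Kim, Coron's problem for the critical Lane--Emden system, arXiv:2210.13068.

\bibitem{KW} J. Kazdan, F. Warner, Existence and conformal deformation of metrics with prescribed Gaussian and scalar curvatures, Ann. of Math. 101 (1975), 317--331.

\bibitem{KP} S. Kim, A. Pistoia, Multiple blowing-up solutions to critical elliptic systems in bounded domains, J. Funct. Anal. 281 (2021), 109023.

\bibitem{Li1} Y.Y. Li, Prescribing scalar curvature on $S^n$ and related problems, Part I, J. Differential Equations 120 (1995), 319--410.

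\bibitem{Li2} Y.Y. Li, Prescribing scalar curvature on $S^n$ and related problems, Part II: Existence and compactness, Comm. Pure Appl. Math. 49 (1996), 541--597.

\bibitem{Lions} P.-L. Lions, The concentration-compactness principle in the calculus of variations. The limit case, Part 1, Rev. Mat. Iberoamericana 1 (1985), 145--201.

\bibitem{SZ} R. Schoen, D. Zhang, Prescribed scalar curvature on the $n$-sphere, Calc. Var. Partial Differential Equations 4 (1996), 1--25.

\bibitem{WY} J. Wei, S. Yan, Infinitely many solutions for the prescribed scalar curvature problem on $\Sp^N$, J. Funct. Anal. 258 (2010), 3048--3081.

\end{thebibliography}

\end{document}
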